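\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\coh}{\mathbf{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
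\newcommand{\CC}{\mathbb{C}}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title[The general fibre of a $K$-trivial surface]{The categorical general
fibre of a $K$-trivial surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huybrechts, Macr\`i and Stellari proved that, for a formal deformation of a
projective surface with trivial canonical bundle, the derived category of
the general fibre has Serre functor $[2]$ and is the bounded derived category
of the coherent sheaves on that fibre. We give a short proof of this theorem.

The only duality theorem used is Serre duality on the special fibre. The
equivalence comes from an elementary fact: on the general fibre, every
coherent sheaf is a quotient of one that receives no non-zero morphism from a
prescribed sheaf.
\end{abstract}

\keywords{Formal schemes, derived categories, Serre functors}
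\subjclass[2020]{14F08, 14D15, 18G80}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface and let
$\kx\to\Spf(R)$ be a formal deformation of $X$ over $R:=\CC[[t]]$. This
means that we are given flat schemes $\kx_n$ over $R/(t^{n+1})$, each the
reduction of the next, with $\kx_0=X$, and that $\kx$ is the space $X$
endowed with the sheaf of rings $\varprojlim\ko_{\kx_n}$. In general no ample
line bundle on $X$ extends to $\kx$, and there is no scheme over
$K:=\CC((t))$ to serve as a general fibre.

Huybrechts, Macr\`i and Stellari \cite{HMS} replaced the missing scheme by two
categories, which they used in \cite{HMS1} to prove that derived equivalences
of K3 surfaces preserve orientation. Let $\coh(\kx)_0\subset\coh(\kx)$ consist
of the coherent sheaves killed by a power of $t$. Write $\Db(\kx)$ for the
derived category of complexes of $\ko_\kx$-modules with bounded coherent
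cohomology, and $\Db_0(\kx)$ for its subcategory of complexes whose cohomology
lies in $\coh(\kx)_0$. The two categories are the Serre quotient and the
Verdier quotient
\[
\coh(\kx_K):=\coh(\kx)/\coh(\kx)_0
\qquad\text{and}\qquad
\Db(\kx_K):=\Db(\kx)/\Db_0(\kx).
\]
The purpose of this note is to give a simpler proof of their main result,
\cite[Thm.\ 1.1]{HMS}.

\begin{thm}[Huybrechts--Macr\`i--Stellari]\label{thm:main}
Assume that $\omega_X\simeq\ko_X$. Then:
\begin{itemize}
\item[{\rm i)}] the triangulated category $\Db(\kx_K)$ is $K$-linear, with
finite-dimensional Hom-spaces;
\item[{\rm ii)}] the shift $[2]$ is a Serre functor of $\Db(\kx_K)$;
\item[{\rm iii)}] there is an exact $K$-linear equivalence
$\Db(\coh(\kx_K))\simeq\Db(\kx_K)$.
\end{itemize}
\end{thm}

In \cite{HMS}, part ii) is obtained from Grothendieck duality on all the
$\kx_n$, by a passage to the limit in which homotopies are adjusted at each
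order. Part iii) goes through a third category, the Verdier quotient of
$\Db(\coh(\kx))$ by its torsion complexes. This is identified with
$\Db(\coh(\kx_K))$ by a long computation with fractions, and with $\Db(\kx_K)$
by the method of Bondal and Van den Bergh \cite[Prop.\ 5.2.1]{BB} for compact
analytic surfaces. Two of these steps can be traded for general theorems:
duality on formal schemes \cite{AJL} and, as noted by Morimura \cite{Mor},
Miyachi's theorem on derived categories of Serre quotients
\cite[Thm.\ 3.2]{Miy}. The case of effective deformations, where a
scheme-theoretic generic fibre exists, is studied in \cite{Mor}.

The proof below uses neither of these general theorems, nor any result of
\cite{HMS} or \cite{BB}. It differs from the original one in three places.

\smallskip

(A) The functor in iii) is defined directly on the homotopy category of
$\coh(\kx_K)$ (Proposition \ref{prop:functor}). The third category disappears,
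and with it the comparison results \cite[Props.\ 2.5 and 3.6]{HMS}.

(B) We write down a single pairing over $R$ and check modulo $t$ that it is
perfect (Proposition \ref{prop:serre}). No relative duality, relative
canonical bundle or limit of duality isomorphisms is needed.

(C) For coherent sheaves $E$ and $F$ we construct, as a fibre product, a
surjection $\widetilde E\epi E$ with $\Hom(F,\widetilde E)\otimes_RK=0$
(Proposition \ref{prop:cover}). It plays the role of the surjections
$\ko(-n)^{\oplus r}\epi E$ of projective geometry and kills all Ext-groups of
degree at least two at once. It also covers a case in which the corresponding
lemma of \cite{HMS} fails (Remark \ref{rem:points}).

\smallskip

Several ingredients are borrowed, although we prove them here. The plan of
effacing $\Ext^2$ by Serre duality and Krull's intersection theorem is that of
\cite{BB} and \cite{HMS}, and the step from effaceability to an equivalence is
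the standard one (cf.\ \cite[Prop.\ 3.1.16]{BBD}). Proposition \ref{prop:hom}
is \cite[Props.\ 2.3 and 2.9]{HMS}, viewed as a central localization (cf.\
\cite[Sect.\ 3]{Bal}). The rescaling of differentials in Proposition
\ref{prop:functor} is taken from \cite[Lemma 3.7]{HMS}. Lemma \ref{lem:trace}
follows from Deligne's \cite[Thm.\ 5.5]{Del}; we prove it by the argument of
Du Bois and Jarraud \cite{DJ}.

\medskip

Section \ref{sect:cat} contains the formal part of the argument: the proof of
i) and the construction of the functor. In Section \ref{sect:prop} we prove
ii), construct $\widetilde E$, and deduce iii).

\bigskip

\noindent{\bf Notation.} We put $\ko:=\ko_\kx$ and
$\ko_n:=\ko_{\kx_n}=\ko/t^{n+1}\ko$. These are sheaves on the Zariski space
$X$, and $t$ is a non-zero divisor on $\ko$ by flatness. A sheaf, section or
morphism is called \emph{torsion} if it is killed by a power of $t$. The image
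of an object $E$ in either quotient category is $E_K$. For $E,F\in\Db(\kx)$ we
set
\[
\Ext^i_K(E,F):=\Hom_{\Db(\kx)}(E,F[i])\otimes_RK
\qquad\text{and}\qquad \Hom_K:=\Ext^0_K.
\]
The derived dual of $E$ is $E^\vee$, and the dual of a $K$-vector space $W$ is
$W^*$.

\section{The categories of the general fibre}\label{sect:cat}

We use the following two basic facts about coherent sheaves on $\kx$.

\begin{itemize}
\item They are closed under kernels, cokernels and extensions of
$\ko$-modules. If $V=\Spf(A)\subset\kx$ is an affine open subset, then $A$ is
noetherian and $\Gamma(V,-)$ is an exact equivalence from coherent sheaves on
$V$ to finite $A$-modules \cite[I, \S\S10.10--10.11]{EGA}.
\item For $E\in\coh(\kx)$, the $R$-modules $H^i(\kx,E)$ are finitely generated
\cite[III, Thm.\ 3.4.2]{EGA} and vanish for $i>2$ \cite[Thm.\ III.2.7]{Ha}.
\end{itemize}

The ring $A$ is regular of dimension three, because $t$ is a non-zero divisor
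in its Jacobson radical and $A/tA$ is regular of dimension two. So every object
of $\Db(\kx)$ is perfect. Consequently, for $E,F\in\Db(\kx)$, the complex of
$R$-modules
\begin{equation}\label{eq:rhom}
\RHom(E,F)\simeq\RG(\kx,E^\vee\otimes^LF)
\end{equation}
has bounded and finitely generated cohomology, and
$\dim_K\Ext^i_K(E,F)<\infty$.

\subsection{Morphisms in the quotients}
Together with this finiteness, the next statement proves Theorem
\ref{thm:main} i).

\begin{prop}\label{prop:hom}
The categories $\coh(\kx_K)$ and $\Db(\kx_K)$ are $K$-linear. For both, the
projection induces isomorphisms $\Hom_K(E,F)\simeq\Hom(E_K,F_K)$.
\end{prop}

\begin{proof}
By the construction of the quotients (see \cite[Ch.\ 2 and App.\ A]{Nee}),
$\Hom(E_K,F_K)$ is the filtered colimit of $R$-modules
\[
\varinjlim_{s\colon E'\to E}\Hom(E',F).
\]
Here $s$ runs over the morphisms in $\coh(\kx)$, respectively $\Db(\kx)$, whose
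cone lies in $\Db_0(\kx)$; for sheaves this means that the kernel and the
cokernel are torsion. Since $t\cdot\id_E$ is such a morphism, it becomes
invertible in the quotient. Hence the quotient is $K$-linear, and the colimit
does not change if $\Hom$ is replaced by $\Hom_K$.

The cohomological functor $\Hom_K(-,F)$ on $\Db(\kx)$ vanishes on all shifts of
torsion sheaves and therefore, by truncation, on $\Db_0(\kx)$. So it takes
every $s$ to an isomorphism, and the colimit is $\Hom_K(E,F)$.
\end{proof}

In particular, $\coh(\kx_K)$ is a full subcategory of $\Db(\kx_K)$.

\subsection{The comparison functor}
To extend this inclusion to complexes, it is enough to clear denominators.

\begin{prop}\label{prop:functor}
The inclusion $\coh(\kx_K)\subset\Db(\kx_K)$ extends to an exact $K$-linear
functor
\[
\Phi\colon\Db(\coh(\kx_K))\longrightarrow\Db(\kx_K).
\]
\end{prop}

\begin{proof}
Consider the projection $Q\colon\Kb(\coh(\kx))\to\Kb(\coh(\kx_K))$ between
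bounded homotopy categories. Morphisms in these categories are the $H^0$ of
Hom-complexes, whose terms are finite sums of Hom-groups between sheaves. So
Proposition \ref{prop:hom} and the flatness of $K$ over $R$ give
\[
\Hom(E^\bullet,F^\bullet)\otimes_RK\simeq\Hom(QE^\bullet,QF^\bullet).
\]
Moreover, $Q$ is essentially surjective. Indeed, a bounded complex
$(E^i_K,d^i)$ is isomorphic to $(E^i_K,t^Nd^i)$ through multiplication by
$t^{Ni}$ in degree $i$. For large $N$ the $t^Nd^i$ lift to $\coh(\kx)$. The
composites of consecutive lifts are torsion, and they vanish once all lifts are
multiplied by a further power of $t$.

Thus, up to equivalence, $\Kb(\coh(\kx_K))$ is obtained from $\Kb(\coh(\kx))$
by tensoring all Hom-modules with $K$. The natural $R$-linear exact functor
$\Kb(\coh(\kx))\to\Db(\kx_K)$ therefore extends to a $K$-linear functor on
$\Kb(\coh(\kx_K))$ commuting with the shift. The extension is exact: every
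arrow of $\Kb(\coh(\kx_K))$ is isomorphic to one of the form $Q(f)$, so every
distinguished triangle is isomorphic to the image of a distinguished triangle
under $Q$. Finally, if $QE^\bullet$ is acyclic, then $E^\bullet$ has torsion
cohomology and is zero in $\Db(\kx_K)$. Hence the functor descends to
$\Db(\coh(\kx_K))$.
\end{proof}

\section{Duality and the equivalence}\label{sect:prop}

From now on we fix an isomorphism $\omega_X\simeq\ko_X$. It plays no role in
the construction of Section \ref{subsec:cover}.

\subsection{The Serre functor}\label{subsec:serre}
Serre duality on $X$ says that $H^2(X,\ko_X)\simeq\CC$ and that, for every
perfect complex $G$ on $X$, the cup product pairings
\begin{equation}\label{eq:serre}
H^i(X,G)\otimes H^{2-i}(X,G^\vee)\longrightarrow H^2(X,\ko_X)
\end{equation}
are perfect. (See \cite[III.7]{Ha} for vector bundles; the five lemma extends
this to bounded complexes of them.) We first lift the target of these pairings
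to $R$.

\begin{lem}\label{lem:trace}
One has $H^2(\kx,\ko)\simeq R$.
\end{lem}

\begin{proof}
By Hodge theory, the composition
\[
H^1(X^\an,\CC)\longrightarrow H^1(X^\an,\ko_{\kx_n^\an})\longrightarrow
H^1(X^\an,\ko_{X^\an})
\]
is surjective. Coherent cohomology of a proper $\CC$-scheme is unchanged by
analytification \cite[XII, Cor.\ 4.3]{SGA1}, so $H^1(\ko_n)\to H^1(\ko_X)$ is
surjective. The exact sequence
$0\to\ko_{n-1}\xrightarrow{t}\ko_n\to\ko_X\to0$ therefore stays exact on
$H^2$, and $\dim_\CC H^2(\ko_n)=n+1$ by induction. Since $H^3$ vanishes, the
finite $R$-module $H:=H^2(\kx,\ko)$ satisfies $H/t^{n+1}H\simeq H^2(\ko_n)$ for
all $n$. So $H$ is cyclic and of infinite length, that is, $H\simeq R$.
\end{proof}

\begin{prop}\label{prop:serre}
For $E,F\in\Db(\kx)$ there are $K$-linear isomorphisms
\[
\Hom_K(E,F)\simeq\Hom_K(F,E[2])^*,
\]
natural in $E_K,F_K\in\Db(\kx_K)$. In other words, Theorem \ref{thm:main}
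{\rm ii)} holds.
\end{prop}

\begin{proof}
Projection to the top cohomology and Lemma \ref{lem:trace} define a morphism
$\tau\colon\RG(\kx,\ko)\to R[-2]$. For $P\in\Db(\kx)$, cup product and
evaluation then give a pairing
\begin{equation}\label{eq:pairing}
\RG(\kx,P)\otimes^L_R\RG(\kx,P^\vee)\longrightarrow\RG(\kx,\ko)
\xrightarrow{\ \tau\ }R[-2],
\end{equation}
that is, a morphism $\theta_P\colon\RG(\kx,P)\to\RHom_R(\RG(\kx,P^\vee),R[-2])$,
natural in $P$.

Let $P_0:=P\otimes^L_\ko\ko_X$ be the restriction of $P$ to $X$. Since $P_0$ is
the cone of $t$ on $P$, restriction identifies $\RG(\kx,P)\otimes^L_R\CC$ with
$\RG(X,P_0)$, and similarly for $P^\vee$ and $\ko$. Restriction respects duals,
cup products and evaluation, and $\tau\otimes^L_R\CC$ induces an isomorphism
from $H^2(X,\ko_X)=H^2(\kx,\ko)\otimes_R\CC$ to $\CC$. So applying
$\otimes^L_R\CC$ to \eqref{eq:pairing} yields the perfect pairings
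\eqref{eq:serre} for $G=P_0$, and the cone $C$ of $\theta_P$ satisfies
$C\otimes^L_R\CC=0$. Thus $t$ acts bijectively on the finite $R$-modules
$H^i(C)$. By Nakayama's lemma they vanish, and $\theta_P$ is an isomorphism.

Tensoring $\theta_P$ with $K$ and taking $H^0$, we get
\[
H^0(\kx,P)\otimes_RK\simeq\bigl(H^2(\kx,P^\vee)\otimes_RK\bigr)^*.
\]
For $P=E^\vee\otimes^LF$ one has $P^\vee\simeq F^\vee\otimes^LE$, so by
\eqref{eq:rhom} this is the required isomorphism. It is natural for morphisms
in $\Db(\kx)$ and $K$-linear. By Proposition \ref{prop:hom} it is then natural
for morphisms in $\Db(\kx_K)$.
\end{proof}

\subsection{A substitute for negative line bundles}\label{subsec:cover}
The geometric content of Theorem \ref{thm:main} iii) is the following.

\begin{prop}\label{prop:cover}
For all $E,F\in\coh(\kx)$ there is a surjection $\widetilde E\epi E$ in
$\coh(\kx)$ with $\Hom_K(F,\widetilde E)=0$.
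\end{prop}

We will obtain it by applying one lemma twice, first to $E$ and then to $\ko$.
Given an open subset $U\subset X$, call a coherent subsheaf $E'\subset E$
\emph{$U$-cofinite} if $E/E'$ is supported on finitely many closed points of
$U$.

\begin{lem}\label{lem:cofinite}
For all $E,F\in\coh(\kx)$ and every open $U\subset X$ there is a $U$-cofinite
subsheaf $E'\subset E$ such that every morphism $F\to E'$ is torsion on $U$.
\end{lem}

\begin{proof}
Choose a $U$-cofinite $E'\subset E$ with $\dim_K\Hom_K(F,E')$ minimal, and
suppose that some $f\colon F\to E'$ is not torsion on $U$. Then there are an
affine open $V=\Spf(A)\subset U$ and a non-torsion element
$m\in M:=\Gamma(V,E')$ in the image of $f$. Let $\pp$ be maximal among the
primes of $A$ that contain $\Ann(m)$ but not $t$. Then $m\neq0$ in $M_\pp$, so
by Krull's intersection theorem $m\notin\pp^kM_\pp$ for some $k$. As
$t\notin\pp$, the class of $m$ in $M/\pp^kM$ is not torsion.

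We claim that $A/(\pp,t)$ is artinian. This is a classical observation of
Artin and Tate. In the domain $A/\pp$ the element $t\neq0$ lies in every
non-zero prime. So the primes of height one are minimal over $t$, and finite in
number. Any non-zero prime lies in their union by the principal ideal theorem,
hence is one of them by prime avoidance. The claim follows.

The coherent sheaf $T$ on $V$ defined by $M/\pp^kM$ is supported on
$\Spec(A/(\pp,t))$, which is thus a finite set of closed points of $X$.
Extended by zero, $T$ is a coherent quotient of $E'$ on all of $\kx$, and the
composite $F\xrightarrow{f}E'\to T$ is not torsion. So $E'':=\Ker(E'\to T)$ is
$U$-cofinite in $E$, and the subspace $\Hom_K(F,E'')\subset\Hom_K(F,E')$ does
not contain $f$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
The lemma, applied to $E$ and $U=X$, gives $E'\subset E$ with
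$\Hom_K(F,E')=0$ such that $T:=E/E'$ is supported on a finite set $Z$ of closed
points. Being a finite sum of coherent skyscraper sheaves, $T$ admits a
surjection $\ko^{\oplus r}\epi T$.

The lemma, applied to $\ko$ and $U=X\setminus Z$, gives a coherent ideal
$I\subset\ko$, equal to $\ko$ near $Z$, such that every morphism $F\to I$ is
torsion on $U$. Such a morphism vanishes on $U$, as $t$ is a non-zero divisor
on $\ko$. It then vanishes everywhere. Indeed, a local section of $\ko_X$ that
is zero on a dense open subset is zero, and this property passes to the
iterated extensions $\ko_n$ of $\ko_X$ and to their limit $\ko$. Hence
$\Hom(F,I)=0$.

Since $I=\ko$ near $Z$, the map $I^{\oplus r}\to T$ is still surjective. So the
fibre product
\[
\widetilde E:=E\times_TI^{\oplus r}
\]
surjects onto $E$. It sits in an exact sequence
$0\to E'\to\widetilde E\to I^{\oplus r}\to0$, which shows that
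$\Hom_K(F,\widetilde E)=0$.
\end{proof}

\begin{remark}\label{rem:points}
The surjection used in \cite{HMS} is $\km_s^nE\oplus\km_{s'}^nE\epi E$, where
$\km_s$ and $\km_{s'}$ are the ideals of two disjoint sections of $\kx$ over
$R$. It relies on \cite[Lemma 3.11]{HMS}, according to which
$\Ext^2_K(\km_s^nE,F)=0$ for some $n$. That lemma needs a hypothesis on $E$: if
$E=F=\ko/\km_{s'}$, then $\km_s^nE=E$ for all $n$, while
$\Ext^2_K(E,E)\simeq\Hom_K(E,E)^*\neq0$. Proposition \ref{prop:cover} applies
to all coherent sheaves, without distinguishing cases.
\end{remark}

\subsection{Comparing the two derived categories}\label{subsec:equiv}
It remains to prove Theorem \ref{thm:main} iii).

\begin{prop}\label{prop:equiv}
The functor $\Phi\colon\Db(\coh(\kx_K))\to\Db(\kx_K)$ is an equivalence.
\end{prop}

\begin{proof}
Put $\ka:=\coh(\kx_K)$, and denote a coherent sheaf and its image in $\ka$ by
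the same letter. By truncation, the objects of $\ka$ generate both
triangulated categories under shifts and cones. So it suffices to show that
\[
\Phi^i\colon\Ext^i_\ka(E,F)\longrightarrow\Ext^i_K(E,F)
\]
is bijective for all $E,F\in\ka$ and all $i$. For $i<0$ both sides vanish, and
the case $i=0$ is Proposition \ref{prop:hom}.

For $i>0$, every class on either side is killed by pull-back along some
epimorphism $p\colon\widetilde E\epi E$ in $\ka$. On the left, represent the
class by a Yoneda extension and let $p$ be its last map. On the right, if
$i=1$, the class multiplied by a power of $t$ comes from an extension of
$\ko$-modules $0\to F\to\widetilde E\to E\to0$, and $\widetilde E$ is coherent.
If $i\geq2$, take $\widetilde E$ as in Proposition \ref{prop:cover}. Then
Proposition \ref{prop:serre} gives
\[
\Ext^i_K(\widetilde E,F)\simeq\Ext^{2-i}_K(F,\widetilde E)^*=0.
\]

Now let $i>0$ and assume that $\Phi^{i-1}$ is bijective for all pairs of
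objects. For an epimorphism $p\colon\widetilde E\epi E$ in $\ka$ with kernel
$N$, both kinds of Ext-groups fit into exact sequences
\[
\Ext^{i-1}(\widetilde E,F)\longrightarrow\Ext^{i-1}(N,F)\longrightarrow
\Ext^i(E,F)\xrightarrow{\ p^*\ }\Ext^i(\widetilde E,F),
\]
and the exact functor $\Phi$ maps one sequence to the other. Hence $\Phi^i$
restricts to a bijection between the two kernels of $p^*$. Every class on
either side lies in such a kernel, so $\Phi^i$ is injective and surjective.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
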